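# A short proof of the rank parity congruences modulo powers of 7

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Chen and Garvan proved congruences modulo all powers of 7 for the coefficients of Ramanujan's mock theta function $f(q)$. Their proof uses a modular equation and forty-two computer-verified identities. We give a short proof that needs neither. The method also gives their companion theorems for $\omega(q)$ and for the crank parity function.

## 1. Introduction

Write

$$f(q)=\sum_{n\ge0}\frac{q^{n^2}}{(-q;q)_n^2}=\sum_{n\ge0} a_f(n)q^n,\qquad \omega(q)=\sum_{n\ge0}\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}^2}=\sum_{n\ge0} a_\omega(n)q^n .$$

Then $a_f(n)$ is the number of partitions of $n$ with even rank minus the number with odd rank. The main theorem of Chen, Chen and Garvan [4, Theorem 1.4] is the following. As they note, Fricke observed it independently, without proof.

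**Theorem A.** *Let $0<\delta_\alpha<7^\alpha$ satisfy $24\delta_\alpha\equiv1\pmod{7^\alpha}$. For all $\alpha\ge3$ and $n\ge0$,*

$$a_f(7^\alpha n+\delta_\alpha)\equiv a_f(7^{\alpha-2}n+\delta_{\alpha-2})\pmod{7^{\lfloor(\alpha-1)/2\rfloor}} .$$

**Previous work.** The only earlier proof I know is that of [4], which follows the method of Paule and Radu [11]. It has four parts:

- a computer-assisted 7-dissection of $f(q)$;
- a modular equation of degree 7;
- forty-two computer-verified identities;
- an induction on the valuations of the coefficients of three families of polynomials.

Forty-two further identities are used for the crank parity function. The same scheme is still used for related families modulo powers of 7 [9]. The analogue of Theorem A for powers of 5 is in [3]. Wang [14] has recently obtained prime-power congruences for other objects of half-integral weight, such as smallest-parts functions; I have seen only excerpts of that paper.

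**What is new.** The contribution is the proof. We attach a single number to a modular form, its *defect*. This is the largest power of 7 in the denominators of its expansions at the cusps $a/c$ with $7\nmid c$. A binomial expansion shows that $U_7$ contracts the defect modulo every power of 7 (Lemma 4). This replaces the modular equation, the forty-two identities and the coefficient estimates. The rest is Ramanujan's argument for $7\mid p(7n+5)$.

Sections 2–4 prove Theorem A, with no dissection and no numerical computation of Fourier coefficients. Sections 5 and 6, which are not needed for Theorem A, prove the other two congruence theorems of [4]. No result of [4] is used.

**Borrowed ideas.** The trace argument in Lemma 2 is modelled on Serre's [13], and Lemma 2(b) is a case of the $q$-expansion principle. Lemma 4 is an elementary version of the Dwork–Katz principle that $U_p$ improves overconvergence [7]. The cancellation in Lemma 3, and the idea of finding $\omega$ at another cusp, appear in [4, §5].

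### Notation and standard facts

Let $q=e^{2\pi i\tau}$ and $\eta_d=\eta(d\tau)$, and let $E_6=1-504q-\cdots$ be the Eisenstein series. Let $S\tau=-1/\tau$ and $T\tau=\tau+1$. A *form* is a modular form that is holomorphic on the upper half-plane, with poles allowed at the cusps. "On $\Gamma_0(N)$" means with trivial multiplier. Congruences refer to expansions at $\infty$.

Fix a prime $p\ge5$; only $p=7$ is needed for Theorem A. For functions of period 24 put

$$Ug(\tau)=\frac1p\sum_{j=0}^{p-1}g\Big(\frac{\tau+24j}{p}\Big),\qquad Vg(\tau)=g(p\tau).$$

Then $U\sum a(n)q^{n/24}=\sum a(pn)q^{n/24}$ and $U(g\cdot Vh)=h\cdot Ug$. We use the following facts.

**(S1)** An eta quotient $\prod_{d\mid N}\eta_d^{r_d}$ of even weight is a form on $\Gamma_0(N)$ if $\sum dr_d\equiv\sum (N/d)r_d\equiv0\pmod{24}$ and $\prod d^{r_d}$ is a rational square [10, Theorem 1.64].

**(S2)** If $G$ transforms with even weight on $\Gamma_0(2p^2)$, then $UG$ does so on $\Gamma_0(2p)$ [2, Lemma 7]. This is a coset computation and does not require holomorphy.

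**(S3)** The forms of weight 0 on $\Gamma_0(2)$ are the Laurent polynomials in $s=(\eta_2/\eta)^{24}=q+24q^2+\cdots$.

**(S4)** (Jacobi) $\eta^3=\sum_{m\equiv1\,(4)}m\,q^{m^2/8}$.

**(S5)** (Zwegers [16, Theorem 3.6]) Put

$$f_0=q^{-1/24}f(q),\qquad f_1=2q^{1/3}\omega(q^{1/2}),\qquad f_2=2q^{1/3}\omega(-q^{1/2}).$$

There are completions $h_i=f_i+R_i$ such that, with $\zeta_n=e^{2\pi i/n}$,

$$(h_0,h_1,h_2)(\tau+1)=(\zeta_{24}^{-1}h_0,\ \zeta_3h_2,\ \zeta_3h_1)(\tau),$$

$$(h_0,h_1,h_2)(-1/\tau)=\sqrt{-i\tau}\,(h_1,\ h_0,\ -h_2)(\tau).$$

The $R_i$ are period integrals of unary theta series. Integrated termwise, each is a series $\sum_{r>0}b_r\,\rho(r\tau)$ over rationals $r$ of bounded denominator, where

$$\rho(\tau)=q^{-1}\int_{4\operatorname{Im}\tau}^\infty e^{-\pi u}u^{-1/2}\,du.$$

In particular, $R_0$ is a constant multiple of $\sum_{m\equiv1\,(6)}\operatorname{sgn}(m)\,\rho(m^2\tau/24)$.

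## 2. Valuations at cusps

Extend the $p$-adic valuation $v$, with $v(p)=1$, to $\mathbb C$. Let $g$ be a form of weight $k\in\frac12\mathbb Z$. Write a cusp as $x=a/c=\gamma\infty$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\mathbb Z)$. The expansion of $g$ at $x$ is the $q$-series

$$g|\gamma=(c\tau+d)^{-k}g(\gamma\tau).$$

Let $v_x(g)$ be the infimum of the valuations of its coefficients, and let $\operatorname{ord}_x g$ be its least exponent. Another choice of $\gamma$ only multiplies the coefficients by roots of unity, so both are well defined. Put

$$\operatorname{def}(g)=-\inf_{v(c)=0}v_{a/c}(g),\qquad \mu(g)=\inf_{v(c)=1}v_{a/c}(g).$$

We call $\operatorname{def}(g)$ the *defect* of $g$. The defect of a sum is at most the largest defect of a summand, and dividing by $p$ raises the defect by 1.

**Lemma 1.** *Let $M\tau=(A\tau+B)/D$ with integers $A,D>0$ and $B$, and let $A'=\gcd(Aa+Bc,Dc)$. Then*

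$$v_x(g\circ M)=v_{Mx}(g)+k\,v(A'/A),\qquad \operatorname{ord}_x(g\circ M)=\frac{A'^2}{AD}\operatorname{ord}_{Mx}g .$$

*Consequently, in weight $1/2$,*

$$\operatorname{def}(Ug)\le1+\max\{-\mu(g),\ \operatorname{def}(g)-\tfrac12\}.\tag{1}$$

*Proof.* Write $\left(\begin{smallmatrix}A&B\\0&D\end{smallmatrix}\right)\gamma=\gamma'M'$ with $\gamma'\in SL_2(\mathbb Z)$ and $M'=\left(\begin{smallmatrix}A'&B'\\0&AD/A'\end{smallmatrix}\right)$. Then $\gamma'\infty=Mx$ and, up to a root of unity,

$$(g\circ M)|\gamma=(A'/A)^k\,(g|\gamma')\circ M'.\tag{2}$$

This gives the two formulas.

For (1), take $p\nmid c$ and $M\tau=(\tau+24j)/p$. Either $A'=1$ and $Mx$ has denominator $pc$, or $A'=p$ and $Mx$ has denominator $c$. The factor $1/p$ in $U$ contributes the 1. ∎

In particular,

$$v_{a/c}(\eta_d)=-\tfrac12\,v\Big(\frac d{\gcd(c,d)}\Big),\qquad \operatorname{ord}_{a/c}\eta_d=\frac{\gcd(c,d)^2}{24d}.\tag{3}$$

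By (2), every expansion of an eta quotient $\psi$ is a monomial times an integral series with constant term 1. Hence $v_x(g\psi)=v_x(g)+v_x(\psi)$.

**Lemma 2.** *Let $G$ be a form of weight 0 on $\Gamma_0(2p)$ with $\operatorname{def}(G)<\infty$.*

*(a) There is a Laurent polynomial $P$ with $v_{a/c}(G-P(s))\ge1-\operatorname{def}(G)$ whenever $p\mid c$.*

*(b) $v_{a/c}(G)=v_\infty(G)$ whenever $p\mid c$.*

*(c) Suppose that $G$ has integer coefficients and is congruent mod $p$ to another such form $G'$ with $\operatorname{def}(G')<1$. Then*

$$G\equiv\sum_j\lambda_js^j\pmod p,\qquad \lambda_j\in\mathbb Z,\qquad \operatorname{ord}_\infty G\le j\le-2\operatorname{ord}_{1/p}G .$$

*Proof.* (a) By (S3), the trace of $G$ from $\Gamma_0(2p)$ to $\Gamma_0(2)$ is a Laurent polynomial $P(s)$. Let $p\mid c$ and put $\gamma^*=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)\gamma$, whose lower left entry is prime to $p$. The matrices $\gamma$ and $\gamma^*T^{2j}$ ($0\le j<p$) represent $\Gamma_0(2p)\backslash\Gamma_0(2)\gamma$, because their bottom rows run through $\mathbb P^1(\mathbb F_p)$. Thus

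$$(P(s)-G)|\gamma=\sum_{j=0}^{p-1}(G|\gamma^*)(\tau+2j).$$

Since $G|\gamma^*$ has period $2p$, this sum is $p$ times a subseries of $G|\gamma^*$.

(b) At every cusp, $s$ has an integral expansion with unit leading coefficient. Its order is $1$ for even $c$ and $-\frac12$ for odd $c$, so its powers have distinct orders. Hence $v_x(P(s))$ is the least valuation of a coefficient of $P$, independently of $x$.

Apply (a) to $G\cdot(\eta/\eta_p)^{24n}$. By (3), the extra factor lowers the defect by $12n$ and does not change $v_{a/c}$ when $p\mid c$. So $\min\{v_{a/c}(G),\ 12n+1-\operatorname{def}(G)\}$ is the same at all cusps with $p\mid c$. Let $n\to\infty$.

(c) Take $P$ from (a) for $G'$. By (b) applied to $G-G'$, we have $v_x(G-P(s))>0$ for $x=\infty$ and $x=1/p$. So $P$ is integral, and we reduce it modulo the maximal ideal of $v$. At $\infty$ we have $s=q+\cdots\in\mathbb Z[[q]]$. Hence the reduction has coefficients in $\mathbb F_p$ and exponents $j\ge\operatorname{ord}_\infty G$. At $1/p$ the order of $s$ is $-\frac12$, so these exponents also satisfy $-j/2\ge\operatorname{ord}_{1/p}G$. ∎

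## 3. The generating functions

Let $\xi=\eta^3\eta_2^{10}$. It has weight $13/2$, order $23/24$ at $\infty$, and order $1/3$ at $1/p$. Consider the forms of weight $1/2$ that have integer coefficients at $\infty$ and defect $<\infty$. Let $\mathcal M_0$ consist of those of the shape $\xi G$, and $\mathcal M_1$ of those of the shape $(V\xi)G$, where $G$ has weight $-6$ on $\Gamma_0(2p)$. We read the index of $\mathcal M_i$ modulo 2.

At every cusp the expansion of $E_6$ is a unit of $\mathbb Z[[q]]$. So Lemma 2(b), applied to $GE_6$, gives

$$v_{a/c}(g)=v_\infty(g)\ge0\qquad(g\in\mathcal M_i,\ p\mid c).\tag{4}$$

Let $\psi$ be an eta quotient of weight 0 on $\Gamma_0(p^2)$, possibly 1. Then

$$g\in\mathcal M_i\ \Longrightarrow\ U(g\psi)\in\mathcal M_{i+1}.\tag{5}$$

Indeed, the defect is $<\infty$ by (1) and (4). The transformation law follows from (S1), (S2) and the identities

$$U(V\xi\cdot G\psi)=\xi\, U(G\psi),\qquad U(\xi G\psi)=V\xi\cdot U(G\psi\,\xi/V^2\xi).\tag{6}$$

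Call $g\in\mathcal M_i$ *admissible* if $\operatorname{ord}_\infty g\ge-p/24$ and $\operatorname{ord}_{a/c}g>0$ for all odd $c$. By Lemma 1, $U$ preserves admissibility.

Let $\chi=\pm1$ satisfy $\chi\equiv p\pmod 6$.

**Lemma 3.** *The series $g_1=Uf_0-\chi Vf_0$ is an admissible element of $\mathcal M_1$, and $\operatorname{def}(g_1)\le1$.*

*Proof.* The operator $U$ kills the terms of $R_0$ with $p\nmid m$. Substituting $m=\chi pm'$ in the other terms gives $UR_0=\chi VR_0$. Hence $g_1=Uh_0-\chi Vh_0$.

The group $\Gamma_0(2)$ is generated by $-I$, $T$ and $ST^2S^{-1}$. The function $h_0/\xi$ has period 1. Its $S$-transform in weight $-6$ is a constant multiple of $h_1(\tau)/(\eta(\tau)^3\eta(\tau/2)^{10})$. This has period 2, since $\tau\mapsto\tau+2$ multiplies both numerator and denominator by $\zeta_3^2$. So $h_0/\xi$ has weight $-6$ on $\Gamma_0(2)$. By (6) and (S2), $g_1/V\xi$ has weight $-6$ on $\Gamma_0(2p)$.

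By (S5), each $h_0|\gamma$ is a root of unity times some $h_i$, with $i\ne0$ when $c$ is odd. So (2) expresses $g_1|\gamma$ as a linear combination of functions $h_i\circ M'$. The parts $R_i\circ M'$ must cancel: $g_1$ is holomorphic, and a nonzero series $\sum b_r\rho(r\tau)$ is not, by uniqueness of Fourier coefficients.

We may therefore apply Lemma 1 as if the expansions of $h_0$ were the $f_i$. These are integral, so $Uh_0$ contributes defect at most 1 and $Vh_0$ at most $\frac12$. Finally, $\operatorname{ord}_\infty g_1=-p/24$, and $f_1,f_2$ have positive order. So $g_1$ is admissible. ∎

Put $g_\alpha=U^{\alpha-1}g_1\in\mathcal M_\alpha$. Let $0<\delta_\alpha<p^\alpha$ satisfy $24\delta_\alpha\equiv1\pmod{p^\alpha}$. For $\alpha\ge3$,

$$g_\alpha=U^\alpha f_0-\chi U^{\alpha-2}f_0=q^{\epsilon/24}\sum_{n\ge0}\big(a_f(p^\alpha n+\delta_\alpha)-\chi\,a_f(p^{\alpha-2}n+\delta_{\alpha-2})\big)q^n.\tag{7}$$

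Here $\epsilon=(24\delta_\alpha-1)/p^\alpha$ is the least positive residue of $-p^\alpha$ modulo 24, so it is the same for $\alpha$ and $\alpha-2$.

## 4. Proof of Theorem A

Now let $p=7$, so $\chi=1$. Put

$$\phi=\frac{\eta^7}{\eta_7},\qquad \Phi=\frac{\phi}{V\phi}=\frac{\eta^7\eta_{49}}{\eta_7^8}.$$

Both are $\equiv1\pmod 7$. By (S1), $\phi^2$ has weight 6 on $\Gamma_0(7)$ and $\Phi$ has weight 0 on $\Gamma_0(49)$. By (3),

$$v_{a/c}(\phi^2)=1\ \text{ and }\ v_{a/c}(\Phi)=3\quad\text{if }v(c)=0,\qquad v_{a/c}(\Phi)=-\tfrac12\quad\text{if }v(c)=1 .$$

So (1) and (4) give, for $g\in\mathcal M_i$ and $j\ge0$,

$$\operatorname{def}(U(g\Phi^j))\le1+\max\{\tfrac j2,\ \operatorname{def}(g)-3j-\tfrac12\}.\tag{8}$$

For $g\in\mathcal M_i$, write $\operatorname{def}_n(g)\le k$ if $g$ is congruent mod $7^n$ to an element of $\mathcal M_i$ of defect at most $k$. Call $g$ *tame* if $\operatorname{def}_n(g)\le4n$ for all $n\ge1$.

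**Lemma 4 (contraction).** *If $g$ is tame, then $\operatorname{def}_n(Ug)\le n+\frac12$ for all $n\ge1$. Hence $Ug$ is tame, and so is $Ug/7$ if $Ug\equiv0\pmod7$.*

*Proof.* Choose $g'\equiv g\pmod{7^n}$ with $\operatorname{def}(g')\le4n$. Expand $1=(\Phi+(1-\Phi))^{2n-1}$ by the binomial theorem and discard the terms divisible by $(1-\Phi)^n$. What remains is an integer combination $\Psi$ of $\Phi^n,\dots,\Phi^{2n-1}$ with $\Psi\equiv1\pmod{7^n}$. Thus $Ug\equiv U(g'\Psi)\pmod{7^n}$, and (8) gives

$$\operatorname{def}(U(g'\Psi))\le1+\max\{\tfrac{2n-1}2,\ 4n-3n-\tfrac12\}=n+\tfrac12 .$$

If $Ug\equiv0\pmod 7$, use this bound for $n+1$ and divide by 7. We get $\operatorname{def}_n(Ug/7)\le n+\frac52\le4n$. ∎

**Lemma 5.** *If $g\in\mathcal M_0$ is admissible and $\operatorname{def}_1(g)\le\frac32$, then $Ug\equiv0\pmod7$.*

*Proof.* The form $G=g\phi^2/\xi$ has weight 0 and is congruent mod 7 to one of defect at most $\frac12$. Also $\operatorname{ord}_\infty G>-2$ and $\operatorname{ord}_{1/7}G>-\frac13$. By Lemma 2(c), $G\equiv\lambda_0+\lambda_{-1}s^{-1}$. So, modulo 7, $g$ is a combination of

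$$\xi\equiv\eta^3\eta_2^3\cdot V(\eta_2)\qquad\text{and}\qquad \xi/s=\eta^{27}/\eta_2^{14}\equiv\eta^6\cdot V(\eta^3/\eta_2^2).$$

It remains to show that $U(\eta^3\eta_d^3)\equiv0\pmod 7$ for $d=1,2$. This is Ramanujan's argument [12]. By (S4),

$$\eta^3\eta_d^3=\sum_{m,n\equiv1\,(4)}mn\,q^{(m^2+dn^2)/8}.$$

Neither $-1$ nor $-2$ is a square mod 7, so $7\mid m^2+dn^2$ forces $7\mid mn$. ∎

*Proof of Theorem A.* Let $g\in\mathcal M_1$ be tame and admissible. By Lemma 4, $Ug\in\mathcal M_0$ is tame and $\operatorname{def}_1(Ug)\le\frac32$. By Lemma 5, $U^2g\equiv0\pmod7$. By Lemma 4 again, $U^2g/7$ is a tame admissible element of $\mathcal M_1$.

By Lemma 3 we may start with $g=g_1$ and iterate. So $7^m$ divides $g_{2m+1}$, and hence also $g_{2m+2}=Ug_{2m+1}$. By (7), this is Theorem A. ∎

## 5. Supplement: the function $\omega(q)$

Let $p\ge5$ be any prime, and let $0<\delta'_\alpha<p^\alpha$ satisfy $3\delta'_\alpha+2\equiv0\pmod{p^\alpha}$.

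**Theorem B.** *Let $\alpha\ge3$ and $m\ge0$. Then $p^m$ divides $g_\alpha$ if and only if*

$$a_\omega(p^\alpha n+\delta'_\alpha)\equiv\chi\,a_\omega(p^{\alpha-2}n+\delta'_{\alpha-2})\pmod{p^m}\qquad\text{for all }n\ge0.$$

For $p=7$, Theorem A gives $m=\lfloor(\alpha-1)/2\rfloor$. For $p=5$, the earlier result [3, Theorem 1.2] says that $5^{\lfloor\alpha/2\rfloor}$ divides the series (7), so $m=\lfloor\alpha/2\rfloor$. These are the two parts of [4, Theorem 1.5], whose proof also takes [3] as input.

Part (ii) is printed in the arXiv version of [4] with the opposite sign. That is a misprint, since $a_\omega(228)\equiv a_\omega(4)=6\pmod7$ by Theorem B.

*Proof.* Let $N=p^\alpha$, let $Q\in\{p^\alpha,p^{\alpha-2}\}$, and put

$$\gamma=\begin{pmatrix}1&0\\N&1\end{pmatrix},\qquad M_j=\begin{pmatrix}1&24j\\0&Q\end{pmatrix},\qquad \gamma_j=\begin{pmatrix}1+24jN&-576j^2N/Q\\NQ&1-24jN\end{pmatrix}.$$

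Then $M_j\gamma=\gamma_jM_j$. With principal square roots, $(h_0\circ M_j)|\gamma=(h_0|\gamma_j)\circ M_j$.

The entry $NQ$ is a square, and $\gamma_j\equiv\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)=TST\pmod{24}$. The function $h_0/\eta^3=(h_0/\xi)\eta_2^{10}$ has weight $-1$ on $\Gamma(24)$, since $\eta^2$ has weight 1 on $\Gamma(12)$. For odd $c>0$, the multiplier of $\eta$ is the Jacobi symbol $(\frac dc)$ times a factor depending only on the matrix modulo 24 [8, Chapter 4]. Therefore $h_0|\gamma_j=h_0|TST=\zeta h_2$, where the root of unity $\zeta$ does not depend on $j$ or $Q$.

Average over $j$ modulo $Q$, and cancel the nonholomorphic parts as in Lemma 3. This gives

$$g_\alpha|\gamma=\zeta\,(U^\alpha f_2-\chi U^{\alpha-2}f_2).$$

Now $f_2=2\sum(-1)^na_\omega(n)q^{(3n+2)/6}$, and $r=(3\delta'_\alpha+2)/p^\alpha\in\{1,2\}$ depends only on the parity of $\alpha$. Hence

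$$g_\alpha|\gamma=2\zeta\sum_{n\ge0}(-1)^{n+r}\big(a_\omega(p^\alpha n+\delta'_\alpha)-\chi\,a_\omega(p^{\alpha-2}n+\delta'_{\alpha-2})\big)q^{(3n+r)/6}.$$

By (4), this series has the same valuation as $g_\alpha$. ∎

## 6. Supplement: the crank parity function

Let $p=7$ and

$$C=\eta^3/\eta_2^2=\sum\beta(n)q^{n-1/24}=q^{-1/24}(1-3q+2q^2-q^3+5q^4-5q^5+\cdots).$$

For $n\ne1$, $\beta(n)$ is the number of partitions of $n$ with even crank minus the number with odd crank [1, 5].

**Theorem C** ([4, Theorem 1.2]). *For each $\alpha\ge1$ there is an integer $K_\alpha$ such that $\beta(49n-2)\equiv K_\alpha\beta(n)\pmod{7^\alpha}$ whenever $24n\equiv1\pmod{7^\alpha}$.*

*Proof.* With $C_\alpha=U^\alpha C$, the claim is that $C_{\alpha+2}\equiv K_\alpha C_\alpha\pmod{7^\alpha}$.

Redefine $\mathcal M_i$ with $C$ in place of $\xi$ and weight 0 in place of $-6$. Then (4), (5), (8) and Lemma 4 hold with the same proofs, omitting the factor $E_6$. Call $g$ *good* if it is admissible and tame and $\operatorname{def}_1(g)\le\frac52$. The good elements of $\mathcal M_i$ form a group, and $U$ preserves goodness by Lemma 4. The form $C$ is good, since it has defect 0 and has order $\frac1{12}$ at cusps with odd denominator.

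**Step 1.** *If $g$ is good and $Ug\equiv0\pmod7$, then $Ug/7$ is good.*

By Lemma 4, it suffices to show that $\operatorname{def}_2(Ug)\le\frac32$. Put $t=(\eta_7/\eta)^4$ and $w=\eta_{49}/\eta$, so that $\Phi=w/t^2$. The classical modular equation of order seven [15, 6] can be written as

$$t^2=7t(w+5w^2+7w^3)+w+7w^2+21w^3+49w^4+147w^5+343w^6+343w^7 .$$

Dividing by $t^2$ and using $\Phi\equiv1\pmod7$, we get

$$\Psi:=\Phi\,(1+7t+7w+21w^2+35wt\Phi)\equiv1\pmod{49}.$$

By (3), the valuations of $t,w,\Phi$ are $-2,-1,3$ when $v(c)=0$, and $0,-\frac12,-\frac12$ when $v(c)=1$. So every term of $\Psi$ has valuation at least $2$ in the first case and at least $-\frac12$ in the second.

Since $\operatorname{def}_1(g)\le\frac52$ and $\operatorname{def}_2(g)\le8$, we can write $g\equiv g'+7g''\pmod{49}$ with $\operatorname{def}(g')\le\frac52$ and $\operatorname{def}(g'')\le9$. Then

$$Ug\equiv U(g'\Psi)+7\,U(g''\Phi^3)\pmod{49}.$$

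Both terms have defect at most $\frac32$, by (1) and (8).

**Step 2.** Put

$$E=\frac{E_6(2\tau)-E_6(\tau)}{504}=q+32q^2+244q^3+1024q^4+3126q^5+\cdots.$$

*Let $g\in\mathcal M_i$ be good and vanish at $\infty$, or let $g=C$. Modulo 7, $Ug$ is a multiple of $EC$ if $i=1$, and a multiple of $s\,VC$ if $i=0$.*

By the valence formula, $E$ vanishes only at $\infty$ and, simply, at the elliptic point of $\Gamma_0(2)$. Every form of weight 6 on $\Gamma_0(2)$ vanishes at that elliptic point, so each is $E$ times a Laurent polynomial in $s$. The expansions of $E$ are 7-integral with unit leading coefficient; for odd $c$ the constant term is $-1/512$. So Lemma 2 holds in weight 6, with the same proof. In part (c), $s^j$ becomes $Es^j$ and the lower bound for $j$ drops by 1.

Let $G=Ug/C$ if $i=1$, and $G=Ug/VC$ if $i=0$. Then $\operatorname{ord}_\infty G\ge1$, and $\operatorname{ord}_{1/7}G$ exceeds $-\frac1{12}$ or $-\frac7{12}$ respectively. Since $\operatorname{def}_1(Ug)\le\frac32$, the weight 6 version of Lemma 2(c) applies to $G\phi^2$. For $i=1$ it gives $G\equiv\lambda_0E$, as claimed.

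For $i=0$ it gives $G\equiv E(\lambda_0+\lambda_1s)$. The same argument shows that $s$ itself has this shape mod 7. Such a series is determined by its coefficients of $q$ and $q^2$, and $s\,VC\equiv q^{17/24}(1+3q+\cdots)$. So it suffices to check that $Ug\equiv q^{17/24}(\lambda+3\lambda q+\cdots)$ for some $\lambda$.

For $g=C$ this holds because $\beta(5)=-5$ and $\beta(12)=13$. If $g$ vanishes at $\infty$, apply Lemma 2(c) to $g/(Ct)$, which is congruent mod 7 to a form of defect at most $\frac12$. Its order is at least $0$ at $\infty$ and greater than $-\frac{13}{12}$ at $1/7$. Since $t\equiv\eta^{24}$, we find that $g$ is a combination mod 7 of $C\eta^{24}s^j$ for $j=0,1,2$. We check these in turn.

- $C\eta^{24}\equiv(\eta_2^2/\eta)\,\eta_2^3\cdot V(\eta^4/\eta_2)$. By Gauss's identity $\eta_2^2/\eta=\sum_{m\equiv1\,(4)}q^{m^2/8}$ and the argument of Lemma 5, $U$ kills this mod 7.
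- $C\eta^{24}s\equiv\eta^3\eta_2\cdot V(\eta_2^3)$, and $\eta_2^3\,U(\eta^3\eta_2)=q^{17/24}(8+17q+\cdots)$.
- $C\eta^{24}s^2\equiv\eta_2^4\cdot V(\eta_2^6/\eta^3)$, and $(\eta_2^6/\eta^3)\,U(\eta_2^4)=q^{17/24}(-4-12q+\cdots)$.

All three have the required shape.

**Step 3.** *The induction.*

By Step 2, $C_1\equiv2s\,VC\pmod7$, so $C_2\equiv2C\,Us$. The coefficient of $q^7$ in $s$ is congruent mod 7 to that of $q^6$ in $\prod(1+q^n)^3$, which is 73. Hence $C_2\equiv6EC$ by Step 2. The coefficient of $q^{5-1/24}$ in $EC$ is $515\equiv4$, so $C_3\equiv24s\,VC\equiv5C_1$. It follows that $C_{\alpha+2}\equiv5C_\alpha\not\equiv0\pmod7$ for all $\alpha\ge1$.

We now show that

$$C_{\alpha+2}-K_\alpha C_\alpha=7^\alpha r_\alpha,$$

with $r_\alpha$ good and vanishing at $\infty$. For $\alpha=1$, take $K_1=5$ and apply Step 1 to $C_2-5C$.

Given $r_\alpha$, Step 2 provides an integer $\lambda$ with $Ur_\alpha\equiv\lambda C_{\alpha+1}\pmod7$. By Step 1, $r_{\alpha+1}=U(r_\alpha-\lambda C_\alpha)/7$ is good, and it vanishes at $\infty$. With $K_{\alpha+1}=K_\alpha+7^\alpha\lambda$ we obtain $C_{\alpha+3}-K_{\alpha+1}C_{\alpha+1}=7^{\alpha+1}r_{\alpha+1}$. ∎

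## References

1. G. E. Andrews and F. G. Garvan, *Dyson's crank of a partition*, Bull. Amer. Math. Soc. 18 (1988), 167–171.
2. A. O. L. Atkin and J. Lehner, *Hecke operators on $\Gamma_0(m)$*, Math. Ann. 185 (1970), 134–160.
3. D. Chen, R. Chen and F. Garvan, *Congruences modulo powers of 5 for the rank parity function*, Hardy–Ramanujan J. 43 (2020); arXiv:2101.01112.
4. D. Chen, R. Chen and F. Garvan, *Congruences modulo powers of 5 and 7 for the crank and rank parity functions and related mock theta functions*, arXiv:2407.07107.
5. D. Choi, S.-Y. Kang and J. Lovejoy, *Partitions weighted by the parity of the crank*, J. Combin. Theory Ser. A 116 (2009), 1034–1046.
6. F. G. Garvan, *A simple proof of Watson's partition congruences for powers of 7*, J. Austral. Math. Soc. Ser. A 36 (1984), 316–334.
7. N. M. Katz, *$p$-adic properties of modular schemes and modular forms*, Lecture Notes in Math. 350, Springer, 1973, 69–190.
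8. M. I. Knopp, *Modular Functions in Analytic Number Theory*, Markham, 1970.
9. S. Maity, M. P. Saikia and P. Talukdar, *Congruences modulo powers of 7 for partitions with colored odd parts*, arXiv:2610.35292.
10. K. Ono, *The Web of Modularity*, CBMS Regional Conference Series 102, Amer. Math. Soc., 2004.
11. P. Paule and C.-S. Radu, *The Andrews–Sellers family of partition congruences*, Adv. Math. 230 (2012), 819–838.
12. S. Ramanujan, *Some properties of $p(n)$, the number of partitions of $n$*, Proc. Cambridge Philos. Soc. 19 (1919), 207–210.
13. J.-P. Serre, *Formes modulaires et fonctions zêta $p$-adiques*, Lecture Notes in Math. 350, Springer, 1973, 191–268.
14. W. Wang, *$\ell$-adic properties of modular forms of half-integral weight with eta-quotient multipliers*, arXiv:2611.36247.
15. G. N. Watson, *Ramanujans Vermutung über Zerfällungsanzahlen*, J. Reine Angew. Math. 179 (1938), 97–128.
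16. S. P. Zwegers, *Mock $\theta$-functions and real analytic modular forms*, Contemp. Math. 291 (2001), 269–277.
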